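\documentclass[reqno]{amsart}
\usepackage{geometry,amsmath,amsthm,amssymb,hyperref}

\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Shelf and riffle shuffles can mix at the counting bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Counting outcomes shows that an $m$-shelf machine needs about $\log_{2m}n$ passes to mix $n$ cards. Repeated passes take $\frac54\log_{2m}n$, and repeated riffle shuffles take $\frac32\log_2n$. We show that the factors $\frac54$ and $\frac32$ can be removed without adding randomness. After inserting one fixed permutation, for most choices of it, there is a total variation cutoff at $\log_{2m}n$, respectively $\log_2n$, with constant window. If only independent passes are allowed, the same bound is attained up to $O(\log\log n)$. Familiar moves already give part of the gain. One perfect shuffle moves the riffle cutoff to $\frac54\log_2n$, with an explicit Gaussian profile, and one round-robin deal moves the shelf cutoff to $\frac98\log_{2m}n$.
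\end{abstract}

\maketitle

\section{Introduction}
A shelf shuffler sends each card of a deck to the top or the bottom of one of $m$ piles and then stacks the piles. Diaconis, Fulman and Holmes \cite{DFH} analyzed it for a manufacturer who needed to know whether one pass is enough. Chen and Ottolini \cite{CO} proved that $\frac54\log_{2m}n$ passes are necessary and sufficient for $n$ cards. For the Gilbert--Shannon--Reeds (GSR) riffle shuffle, the corresponding number is $\frac32\log_2n$, by the theorem of Bayer and Diaconis \cite{BD}.

Both numbers exceed by a constant factor what is needed to reach all $n!$ orders. The machine consumes a quarter more randomness than a uniform permutation contains, and the dealer a half more. This paper asks for the least number of independent shuffles that can mix a deck. The answer is the counting bound: the whole excess can be removed by a step that uses no randomness.

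\subsection{Main results}
A shuffle is a random permutation $\pi$ of $[n]=\{1,\dots,n\}$, where $\pi(x)$ is the old position of the card that ends in position $x$. Thus $\pi_1$ followed by $\pi_2$ is $\pi_1\pi_2$. A word in $[b]^n$ defines a \emph{pass} as follows. Cut the deck into $b$ consecutive packets whose sizes are the letter counts, reverse certain packets, and fill position $x$ with the next card of the packet named by the $x$-th letter. We consider two cases.
\begin{itemize}
\item The \emph{riffle}: $b=2$ and no packet is reversed.
\item The \emph{$m$-shelf shuffle}: $b=2m$ and the even packets are reversed.
\end{itemize}
A pass is \emph{standard} if its word is uniformly distributed. A standard riffle is a GSR shuffle. The physical shelf machine performs the inverse of our pass \cite{DFH}. Inversion preserves distances to uniformity, so for the machine every sequence of steps below should be inverted and read backwards.

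A \emph{protocol} is a sequence of independent shuffles. Its \emph{distance} $d$ is the total variation distance between the law of their product and the uniform measure. A protocol made of $k$ passes, with any word distributions, and any number of fixed permutations has at most $b^{kn}$ outcomes. Hence
\begin{equation}\label{eq:count}
d\ge 1-b^{kn}/n!\ge 1-(eb^k/n)^n,
\end{equation}
and no protocol mixes in fewer than $\log_bn-O(1)$ passes. Our main result is that this is sharp.

\begin{theorem}\label{thm:main}
Consider the riffle or the $m$-shelf shuffle. For $\tau\in S_n$, let $d_\tau(k)$ be the distance after one standard pass, the fixed permutation $\tau$, and $k$ standard passes. There is $C=C(b)$ such that, whenever $b^k\le n^2$,
\[
\frac1{n!}\sum_{\tau\in S_n}d_\tau(k)\le \frac{Cn}{b^k}.
\]
Moreover, for $0<\varepsilon<1$, all but an $\varepsilon$-fraction of the $\tau$ satisfy $d_\tau(k)\le C\varepsilon^{-1}(n/b^k)^{1/2}$ for all such $k$. For these $\tau$ there is a cutoff at $\log_bn$ with constant window.
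\end{theorem}

The permutation $\tau$ is known to the observer, but it is not itself a pass. One can do without it at a small cost.

\begin{theorem}\label{thm:passes}
For the riffle, and for the $m$-shelf shuffle with $m\ge2$, there is an explicit protocol of $\log_bn+O(\log\log n)$ independent passes whose distance tends to $0$. One pass has a special word distribution, $O(\log\log n)$ passes are deterministic, and all others are standard.
\end{theorem}

Our last two results concern a classical deterministic move. Cut the deck into $M$ consecutive \emph{segments} of lengths $\ell_1\ge\dots\ge\ell_M\ge\ell_1-1$. Let $\sigma_M$ put the $x$-th card of segment $i$ in position $(x-1)M+i$; we call $x$ the \emph{row} of this card. Then $\sigma_2$ is the perfect, or faro, shuffle. If $M\le m$, then $\sigma_M$ is a shelf pass, in which the machine deals round-robin onto $M$ shelves. Let $\Phi$ be the standard normal distribution function.

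\begin{theorem}\label{thm:faro}
Perform one GSR shuffle, one perfect shuffle, and $k$ GSR shuffles. If $2^k/n^{5/4}\to c\in(0,\infty)$, then
\[
d\longrightarrow 1-2\Phi\left(-\frac1{48\sqrt5\,c^2}\right).
\]
In particular, there is a cutoff at $\frac54\log_2n$ with constant window.
\end{theorem}

\begin{theorem}\label{thm:deal}
Fix $m\ge1$ and $M\ge4$. The protocol consisting of one standard $m$-shelf pass, $\sigma_M$, and $k$ standard $m$-shelf passes has a cutoff at $\frac98\log_{2m}n$ with constant window.
\end{theorem}

\begin{remark}
After $\log_bn+O(1)$ standard passes, the remaining defect is a small bias between cards that were near each other when those passes began. Ordinarily the observer knows which cards these are, and adds up $n$ small biases. A single random pass makes the position of a typical card uncertain by $\sqrt n$, but keeps many neighbors together. The deterministic step separates them, so that the biases fall on pairs that the observer cannot identify.
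\end{remark}

\begin{remark}
Independence is what gives the problem content. With dependent words one could sample a uniform permutation first and then realize it in $\lceil\log_2n\rceil$ riffles. Our protocols are not time-homogeneous, and we do not know whether iterating a single distribution on riffles can beat $\frac32\log_2n$. We do not exhibit a specific $\tau$ in Theorem~\ref{thm:main}, and we have not optimized constants, so we make no claim about $n=52$.
\end{remark}

\subsection{Related literature}
The book \cite{DF} surveys riffle and shelf shuffles. The variations studied so far do not improve on the constants $\frac32$ and $\frac54$. Biased cuts slow the riffle down \cite{La,Se}, and a biased choice between top and bottom raises the number of shelves needed in one pass to $n^{3/2}$ \cite{Tr}. Sellke, Shi and Wang \cite{SSW} proved cutoff for very general sequences of cut sizes and found that none is asymptotically faster than GSR. They single out non-uniform interleavings as the main remaining challenge. For Markovian interleavings see \cite{JM}, and see \cite{Pa} for work toward showing that neater shuffles beat GSR. Cutting the deck between riffles does not help \cite{Fu}. A good dealing order does help when only the resulting hands matter \cite{CH}, whereas we consider the order of the whole deck.

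Speeding up a chain by deterministic moves is the subject of \cite{CD}, and cutoff at the entropic time for such chains is proved in \cite{BP}. There the move is a typical bijection of the state space, here a set of size $n!$, and it is applied at every step. We use one permutation of the positions, once.

Two ideas come from earlier work. Replacing a shuffle by an exponential tilt of the uniform measure follows \cite{CO}. Bounding the distance through the overlap of two independent copies of a hidden structure follows \cite{MP,Se}.

\subsection{Structure of the paper}
In Section~\ref{sec:walk} we replace a long run of standard passes by a random walk on the circle, expand its density, and measure the uncertainty created by one pass. The four theorems are proved in Section~\ref{sec:proofs}. Constants $C$ may change from line to line. They may depend on $b$, and in Sections~\ref{sec:deal} and~\ref{sec:faro} also on $M$ and $c$.

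\section{A random walk on the circle}\label{sec:walk}
\subsection{Reduction to a product space}
An $a$-shuffle is a standard pass with $a$ packets, none reversed. We use three published facts. First, $k$ GSR shuffles form an $a$-shuffle with $a=2^k$. Second, an $a$-shuffle produces a given deck with $r$ rising sequences with probability $\binom{a+n-r}{n}a^{-n}$. Both are in \cite{BD}. Third, $k$ standard $m$-shelf passes form a standard $a$-shelf pass with $a=(2m)^k/2$ \cite[Corollary 4.2]{DFH}. From now on $a$ denotes $2^k$ or $(2m)^k/2$, according to the case.

Identify $\T=\mathbb R/\mathbb Z$ with $[0,1)$. Let $U_1<\dots<U_n$ be uniform order statistics, and give the card in position $y$ the point $z_y=aU_y\bmod1$. Sorting the cards by their points performs an $a$-shuffle. Sorting them by the distance of their points to $0$ in $\T$ performs an $a$-shelf pass. In each case the sorted values are independent of the permutation, and are distributed as for independent uniform points. If $D$ is the number of $y$ with $z_{y+1}<z_y$, the density of $z$ on $\T^n$ is therefore
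\[
f(z)=\prod_{i=0}^{n-1}\Big(1+\frac{i-D}{a}\Big).
\]
We compare it with the density of a stationary random walk on $\T$:
\[
L(z)=\prod_{y=1}^{n-1}\big(1+h(z_{y+1}-z_y)\big),\qquad
1+h(x)=\frac{\theta e^{-\theta x}}{1-e^{-\theta}}\quad(0\le x<1).
\]
Norms and inner products refer to Lebesgue measure.

\begin{lemma}\label{lem:tilt}
If $a\ge2n$, there is $\theta\in[\frac n{a+n},\frac n{a-n}]$ such that $\|f-L\|_1\le C\theta$.
\end{lemma}
\begin{proof}
Put $F(s)=\sum_{i=0}^{n-1}\log(1+(i-s)/a)$. On $[0,n-1]$, the function $-F'$ takes values in the stated interval, and $0\le-F''\le4n/a^2$. Let $W$ be the sum of the increments $z_{y+1}-z_y\bmod1$. Then $W=D+z_n-z_1$, and $L$ is proportional to $e^{-\theta W}$. Let $s(\theta)$ be the mean of $W$ under $L$. By the intermediate value theorem we can choose $\theta$ with $\theta=-F'(s(\theta))$.

By Taylor's formula, $f=e^{F(D)}$ is proportional to $Le^X$, where
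\[
X=\theta(W-D)-\rho,\qquad 0\le\rho\le2n(D-s(\theta))^2/a^2 .
\]
Under $L$ the increments are independent, so $\Var(W)\le n/4$ and $\Ex|X|\le\theta+Cn^2/a^2\le C\theta$. As $X\le1$, we get $\|f-L\|_1\le2\Ex|e^X-1|\le C\theta$.
\end{proof}

We fix this $\theta$, which is of order $n/b^k$. We may always assume that it is smaller than a suitable constant. For a function $F$ on $\T^n$, let $F^\sharp$ be its average over the $2^n$ sign changes of the coordinates, and put $F^\psi(v)=F(v_{\psi(1)},\dots,v_{\psi(n)})$.

Let $\psi$ be the random deck just before the last $k$ passes, and let $v_q$ be the point received by card $q$. In the shelf case, multiply these points by independent fair signs. The vector $v$ consists of the final deck together with independent data, which have the same law as under Lebesgue measure. So the distance of the protocol is the total variation distance between the law of $v$ and Lebesgue measure. By Lemma~\ref{lem:tilt},
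\begin{equation}\label{eq:reduce}
d=\tfrac12\|\Ex L^\psi-1\|_1+O(\theta),\qquad\text{with $L^\sharp$ in place of $L$ for shelves.}
\end{equation}
Since $\sharp$ is a contraction, an upper bound obtained with $L$ holds in both cases. For any $\sigma$-field $\cG$ and any event $\Omega_0\in\cG$,
\begin{equation}\label{eq:cond}
\|\Ex L^\psi-1\|_1\le\Ex\big\|\Ex[L^\psi|\cG]-1\big\|_1
\le2\Pr(\Omega_0^c)+\Big(\Ex\,\one_{\Omega_0}\big\|\Ex[L^\psi|\cG]-1\big\|_2^2\Big)^{1/2}.
\end{equation}
A prime will denote a copy that is conditionally independent given $\cG$. The last squared norm then equals $\Ex[\langle L^\psi,L^{\psi'}\rangle|\cG]-1$.

\subsection{Expansions of the density}
For $0<\theta\le1$, direct computation gives
\begin{equation}\label{eq:h}
\int h=0,\quad |h|\le\theta,\quad |h(x)+h(-x)|\le\theta^2\ \text{a.e.},\quad
\varphi(j):=\int(1+h(x))e^{2\pi ijx}dx=\frac\theta{\theta-2\pi ij}.
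\end{equation}
For an interval $I\subset[n]$ with at least two points, let $H_I$ be the product of $h(z_{y+1}-z_y)$ over $\{y,y+1\}\subset I$. Multiplying out,
\begin{equation}\label{eq:expand}
L=\sum_{\mathcal I}\prod_{I\in\mathcal I}H_I,\qquad L^\sharp=\sum_{\mathcal I}\prod_{I\in\mathcal I}H^\sharp_I,
\end{equation}
where $\mathcal I$ runs over families of disjoint intervals of this kind. Both $H_I$ and $H_I^\sharp$ integrate to zero in each of their two end variables. Also $|H_I|\le\theta^{|I|-1}$ and $|H^\sharp_I|\le\theta^{\max(|I|-1,2)}$.

A \emph{grouping} of $A\subset[n]$ is a partition of $A$ into groups of at least two elements, each consisting of consecutive elements of $A$. The \emph{span} of a group is its maximum minus its minimum. Define
\[
w(A)=\sum_{\text{groupings of }A}\ \prod_{\text{groups}}\theta^{\,\mathrm{span}}.
\]

\begin{lemma}\label{lem:hoeffding}
For any random deck $\psi$,
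\[
\|\Ex L^\psi-1\|_2^2\le\sum_{\emptyset\ne B\subset[n]}\big(\Ex\,w(\psi^{-1}B)\big)^2 .
\]
\end{lemma}
\begin{proof}
Use the orthogonal (Hoeffding) decomposition $F=\sum_AF_A$, in which $F_A$ depends only on the coordinates in $A$ and integrates to zero in each of them. The $A$-component of $\prod_{I\in\mathcal I}H_I$ vanishes unless $A$ is covered by the intervals and contains all their endpoints. Such families correspond to the groupings of $A$, so $\|L_A\|_2\le w(A)$. The $B$-component of $L^\psi$ has the same norm as $L_{\psi^{-1}B}$. Now apply the triangle inequality to each component of $\Ex L^\psi$.
\end{proof}

We also need an exact formula. Given two decks $\psi,\psi'$, join the cards adjacent in $\psi$ by red edges, and those adjacent in $\psi'$ by blue edges. This multigraph has maximal degree four. A \emph{polymer} is a connected subgraph in which every vertex has degree at least two. Put $\kappa=1$ when working with $L$, and $\kappa=2$ when working with $L^\sharp$. For a polymer $\gamma$, let $e(\gamma)$ be the sum of $\max(\text{length},\kappa)$ over its maximal monochromatic paths.

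Insert \eqref{eq:expand} into $Z=\langle L^\psi,L^{\psi'}\rangle$, or into its analogue for $L^\sharp$. The terms are indexed by sets of edges. Each term factors over connected components, and a component with a vertex of degree one integrates to zero. Hence
\begin{equation}\label{eq:polymer}
Z=\sum_{\substack{\text{vertex-disjoint}\\ \text{families of polymers}}}\ \prod_\gamma\omega(\gamma),\qquad|\omega(\gamma)|\le\theta^{e(\gamma)},
\end{equation}
where $\omega(\gamma)$ is the integral of the factors belonging to $\gamma$. We will use that at most $C^j$ connected subgraphs with $j$ edges contain a given vertex. The next lemma is the first order of the usual cluster expansion \cite{KP}. In it, $|\gamma|$ denotes the number of vertices.

\begin{lemma}\label{lem:log}
Let $Z$ be a sum over vertex-disjoint families, as in \eqref{eq:polymer}. If $\sum_{\gamma\ni q}|\omega(\gamma)|2^{|\gamma|}\le\varepsilon\le\frac12$ for every vertex $q$, then
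\[
\Big|\log Z-\sum_\gamma\omega(\gamma)\Big|\le C\varepsilon\sum_\gamma|\omega(\gamma)|4^{|\gamma|}.
\]
\end{lemma}
\begin{proof}
Let $Z(U)$ be the sum restricted to polymers inside the vertex set $U$. For $q\in U$,
\[
\frac{Z(U)}{Z(U\setminus q)}=1+\sum_{q\in\gamma\subset U}\omega(\gamma)\frac{Z(U\setminus\gamma)}{Z(U\setminus q)} .
\]
By induction on $|U|$, the left side is within $\varepsilon$ of $1$. Indeed, the last fraction is a product of $|\gamma|-1$ reciprocals of earlier ratios, so it is at most $2^{|\gamma|}$, and it is within $\varepsilon4^{|\gamma|}$ of $1$. Remove the vertices one at a time and add the logarithms. Each polymer occurs exactly once.
\end{proof}

\subsection{The uncertainty created by one pass}
\begin{lemma}\label{lem:spread}
Divide $\ell$ cards into $b$ ordered packets of sizes $n_j\ge\ell/2b$. Let $\pi$ interleave them according to a uniform word with these letter counts.
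\begin{enumerate}
\item[(i)] The law of the first $\lfloor(1-\varepsilon)\ell\rfloor$ letters has density at most $C_\varepsilon$ with respect to independent letters with probabilities $n_j/\ell$.
\item[(ii)] For any function $t$ from positions to cards, $N=\#\{x:\pi(x)=t(x)\}$ satisfies $\Ex e^{sN/\sqrt\ell}\le Ce^{Cs^2}$ for all $s\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The density in (i) is the probability that the remaining independent letters complete the counts, divided by the probability that $\ell$ independent letters have the counts $(n_j)$. The first is $O((\varepsilon\ell)^{-(b-1)/2})$, and the second is of order $\ell^{-(b-1)/2}$.

For (ii), by Cauchy--Schwarz and reversal of the word, it is enough to count $x\le\lceil\ell/2\rceil$. By (i), we may then take the letters independent. The event $\pi(x)=q$ prescribes the $x$-th letter and the number of times it has occurred. Thus
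\begin{equation}\label{eq:local}
\Pr(\pi(x)=q\mid\text{first $x_0$ letters})\le C(x-x_0)^{-1/2}\qquad(x_0<x).
\end{equation}
It follows that
\[
\Ex\binom Nr\le\sum_{g_1+\dots+g_r\le\ell}\ \prod_{j=1}^r\frac C{\sqrt{g_j}}\le\frac{(C\sqrt\ell)^r}{\Gamma(1+r/2)},
\]
and so $\Ex(1+\eta)^N\le Ce^{C\eta^2\ell}$ for $\eta\ge0$. This proves (ii) for $s\le\sqrt\ell$. For larger $s$, use $N\le\ell$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}
\subsection{One fixed permutation}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\pi$ be the first pass, let $\tau$ be uniform, and put $\psi=\pi\tau$. Let $\cG$ be generated by $\tau$ and the packet sizes of $\pi$. Let $\Omega_0$ be the event that every packet has at least $n/2b$ cards. Since $b^k\le n^2$, we have $\Pr(\Omega_0^c)\le C/n\le C\theta$. Put $R=\pi'^{-1}\pi$. By \eqref{eq:reduce}, \eqref{eq:cond} and Lemma~\ref{lem:hoeffding}, the first assertion follows from
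\begin{equation}\label{eq:goal}
\Ex\,\one_{\Omega_0}\sum_{|B|\ge2}w(\tau^{-1}B)\,w(\tau^{-1}RB)\le C\theta^2 .
\end{equation}

We first average over $\tau$. For $y\in A$, let $\delta_A(y)$ be the distance from $y$ to the nearest other point of $A$. Within a group, the numbers $\delta_A(y)$ add up to at most twice the span. A set of size $r$ has at most $2^r$ groupings. Therefore, for $\theta\le\frac14$ and $|A|=|\tilde A|=r$,
\[
w(A)\le2^r\prod_{y\in A}\theta^{\delta_A(y)/2},\qquad
w(A)w(\tilde A)\le(4\theta)^r\prod_{y\in A\cup\tilde A}2^{\,1-\delta_{A\cup\tilde A}(y)} .
\]
We claim that, for $s\ge2$,
\begin{equation}\label{eq:clustered}
\sum_{|A|=s}\ \prod_{y\in A}2^{-\delta_A(y)}\le2^s(2en/s)^{s/2}.
\end{equation}
Let each $y\in A$ mark one adjacent gap of length $\delta_A(y)$. The marked gaps link $A$ into at most $s/2$ runs. There are at most $2^s$ patterns of marks, and at most $(2en/s)^{s/2}$ choices for the first points of the runs. Each marked gap of length $g$ carries a factor $2^{-g}$, and these factors sum to at most one over $g$. This proves \eqref{eq:clustered}.

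If $|B|=r$, then $\tau^{-1}(B\cup RB)$ is a uniform set of size $s=2r-|B\cap RB|$. Divide \eqref{eq:clustered} by $\binom ns\ge(n/s)^s$ and put $\zeta=\sqrt{r/n}$. We obtain
\[
\Ex_\tau\,w(\tau^{-1}B)\,w(\tau^{-1}RB)\le(C\theta)^r\zeta^{\,2|B|-|B\cap RB|}.
\]

Next we sum over $B$. Keeping $\zeta$ fixed, extend the sum to sets of all sizes. It then factors over the cycles of $R$:
\[
\sum_{B\subset[n]}\zeta^{\,2|B|-|B\cap RB|}=\prod_{\text{cycles}}\operatorname{tr}T^{\,\text{length}},\qquad
T=\begin{pmatrix}1&\zeta\\ \zeta&\zeta\end{pmatrix}.
\]
Here $\operatorname{tr}T=1+\zeta$. For $j\ge2$ we have $\operatorname{tr}T^j\le(\operatorname{tr}T^2)^{j/2}=(1+3\zeta^2)^{j/2}$, because $T$ is symmetric. If $R$ has $N$ fixed points, the product is thus at most $\exp(N\sqrt{r/n}+3r/2)$.

Finally, $N=\#\{x:\pi(x)=\pi'(x)\}$. On $\Omega_0$, Lemma~\ref{lem:spread} with $t=\pi'$ shows that the conditional mean of $e^{N\sqrt{r/n}}$ is at most $Ce^{Cr}$. So the left side of \eqref{eq:goal} is at most $\sum_{r\ge2}(C\theta)^r\le C\theta^2$.

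By Markov's inequality, the fraction of $\tau$ with $d_\tau(k)>\lambda(n/b^k)^{1/2}$ is at most $C\lambda^{-1}(n/b^k)^{1/2}$. Summing over $n\le b^k\le n^2$ gives the second assertion, which is trivial for $b^k<n$. The lower bound needed for cutoff is \eqref{eq:count}.
\end{proof}

\subsection{Using passes only}
\begin{proof}[Proof of Theorem~\ref{thm:passes}]
When $m\ge2$, every riffle is an $m$-shelf pass that uses only packets $1$ and $3$. So we may use riffles in both cases, and we write their letters as $0$ and $1$. Let $M=2^J$ be the least power of two with $M\ge\log_2n$. The permutation $\sigma_M$ is a possible outcome of a $2^J$-shuffle, so it is a product of $J$ riffles. The protocol consists of a special riffle $\pi$, these $J$ deterministic riffles, and $k$ standard passes, where $k$ is least with $b^k\ge n\log^9n$.

\emph{The special riffle.} Its word is a concatenation of $M$ independent words, one for each segment. Put $K=\lceil\log_2n\rceil$. For a segment of length $\ell$, take independent uniform variables $\xi_I\in[-1,1]$, indexed by the dyadic intervals of positive integers of lengths $1,2,\dots,2^{K-1}$. Set
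\[
S(x)=\Big\lfloor\frac x2+\frac1{4K}\sum_I\xi_I\,|I\cap[x]|\Big\rfloor .
\]
The expression in brackets has increments in $[\frac14,\frac34]$. For $x\le\ell/2$, let the $x$-th letter be $S(x)-S(x-1)\in\{0,1\}$, and let the $(\ell+1-x)$-th letter be the opposite one. If $\ell$ is odd, the middle letter is $0$. The letter counts are deterministic, so segment $i$ receives a fixed set of cards. Let $\pi_i(x)$ be its card in row $x$. The maps $\pi_i$ are independent.

Take an independent copy, and let $N_i=\#\{x:\pi_i(x)=\pi'_i(x)\}$. If the copies agree in row $x\le\ell/2$ or in row $\ell+1-x$, then $S(x)=S'(x)$. So $N_i\le1+2\Lambda$, where $\Lambda=\#\{1\le x\le\ell/2:S(x)=S'(x)\}$.

Given $0=x_0<x_1<\dots<x_r\le\ell/2$, choose dyadic intervals $I_j\subset(x_{j-1},x_j]$ with $|I_j|\ge(x_j-x_{j-1})/4$. The variable $\xi_{I_j}$ does not affect $S$ up to time $x_{j-1}$. Given all other variables, it makes $S(x_j)=S'(x_j)$ with probability at most $2K/|I_j|$. Integrating these variables in the order $j=r,\dots,1$, and summing over the $x_j$, gives $\Ex\binom\Lambda r\le(C\log^2n)^r$. Consequently
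\begin{equation}\label{eq:fixed}
\Ex(1+2\eta)^{N_i}\le1+C\eta\log^2n\qquad\text{when $\eta\log^2n$ is small.}
\end{equation}

\emph{Separating the segments.} Let $\psi=\pi\sigma_M$, and fix a set $B$ of $r\geq1$ cards. Let $B_i$ be its part in segment $i$. For $A\subset[n]$, let $A_i=\{x:(x-1)M+i\in A\}$, and put $P_i(A_i,B_i)=\Pr(\pi_i(A_i)=B_i)$. Then
\[
\Ex\,w(\psi^{-1}B)=\sum_{|A|=r}w(A)\prod_{i=1}^MP_i(A_i,B_i).
\]
Expand $w(A)$, and write the groups from left to right as $Mx_l+O_l$, with $\min O_l\in[M]$. Call $(O_1,O_2,\dots)$ the pattern. For a fixed pattern, $A_i$ is a function of those $x_l$ for which $O_l$ meets the residue class $i$ modulo $M$. This function is injective on the tuples for which these groups lie in $[n]$ in increasing order. Let $F_i$ equal $P_i(A_i,B_i)$ on such tuples and zero elsewhere. Then $\|F_i\|_{\ell^2}\le\|P_i(\cdot,B_i)\|_{\ell^2}$.

Suppose that each variable occurs in at least two of a family of nonnegative functions. Then the sum of their product is at most the product of their $\ell^2$ norms. This form of Finner's inequality \cite{Fi} follows by applying Cauchy--Schwarz to one variable at a time.

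A group of span less than $M$ meets at least two residue classes, so its variable occurs in at least two $F_i$. For any other group we add the function $\one\{0\le x_l<n\}$. Its norm $\sqrt n$ is absorbed by a factor $\theta^{\mathrm{span}/2}\le2^{-M}$. Hence
\[
\Ex\,w(\psi^{-1}B)\le\Big(\sum_{\text{patterns}}\prod_l\theta^{\mathrm{span}(O_l)/2}\Big)\prod_i\|P_i(\cdot,B_i)\|_{\ell^2}.
\]
For large $n$, the sets $O_l$ with $s\ge2$ points have total weight at most $M(2\sqrt\theta)^{s-1}\le(2M\sqrt\theta)^{s/2}$. So the sum over patterns is at most $2^r(2M\sqrt\theta)^{r/2}=\eta^{r/2}$, where $\eta=8M\sqrt\theta$.

On the event $\pi_i(A_i)=B_i$, the restriction of $\pi_i$ to $A_i$ is determined by the letters in those rows. If $|B_i|=s$, it therefore has at most $2^s$ values. By Cauchy--Schwarz,
\[
\sum_{|A_i|=|B_i|=s}P_i(A_i,B_i)^2\le2^s\sum_{|A_i|=s}\Pr(\pi_i=\pi'_i\text{ on }A_i)=2^s\,\Ex\binom{N_i}s .
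\]
Lemma~\ref{lem:hoeffding} and \eqref{eq:fixed} now give
\[
\|\Ex L^\psi-1\|_2^2\le\prod_{i=1}^M\Ex(1+2\eta)^{N_i}-1\le CM\eta\log^2n\le C\sqrt\theta\log^4n .
\]
Since $\theta$ is of order $\log^{-9}n$, \eqref{eq:reduce} shows that $d=O(\log^{-1/4}n)$.
\end{proof}

\subsection{One round-robin deal}\label{sec:deal}
In the rest of the paper $M$ is fixed, $\pi$ is a standard pass, and $\psi=\pi\sigma_M$. Let $\cG$ be generated by the letter counts of $\pi$ in each segment. Let $\Omega_0$ be the event that all these counts are within $n^{2/3}$ of their means, so that $\Pr(\Omega_0)\to1$. Given $\cG$, each segment receives a fixed set of cards. The arrangements $\pi_1,\dots,\pi_M$ of the segments are then independent, and on $\Omega_0$ they satisfy the hypothesis of Lemma~\ref{lem:spread}.

Two cards form a \emph{close pair} if they lie in different segments, and their positions differ by less than $4\kappa$ both in $\psi$ and in $\psi'$. Let $N$ be the number of close pairs.

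\begin{lemma}\label{lem:close}
Let $M\ge2\kappa$ and let $\theta$ be small. Then
\[
Z\le\exp\Big(\sum_\gamma\theta^{e(\gamma)}\Big),\qquad
\sum_\gamma4^{|\gamma|}\theta^{e(\gamma)}\le C\theta^{2\kappa}N+Cn\theta^{4\kappa}.
\]
On $\Omega_0$, we have $\Ex[e^{sN/\sqrt n}|\cG]\le Ce^{Cs^2}$ for all $s\ge0$.
\end{lemma}
\begin{proof}
The first inequality follows from \eqref{eq:polymer}. Since $e(\gamma)$ is at least the number of edges, polymers with $e(\gamma)\ge4\kappa$ contribute at most $Cn\theta^{4\kappa}$ to the second sum.

Every polymer uses both colors, so $e(\gamma)\ge2\kappa$. If $e(\gamma)<4\kappa$, then one color, say red, forms a single path. Both ends of any blue path lie on it, so these two cards are at distance less than $4\kappa$ in both decks. If they were in the same segment, both paths would have length at least $M\ge2\kappa$, contradicting $e(\gamma)<4\kappa$. So $\gamma$ contains a close pair. Each close pair lies in a bounded number of such polymers, which proves the second inequality.

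Fix $i$ and offsets $0<|j|,|j'|<4\kappa$ with $M\nmid j$. Count the positions $y\equiv i\pmod M$ for which $\psi(y)$ is the card lying $j'$ places after $\psi(y+j)$ in the deck $\psi'$. Given $\psi'$ and the segments other than $i$, Lemma~\ref{lem:spread}(ii) applies to this count. As $N$ is at most a sum of boundedly many such counts, H\"older's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deal}]
Put $\beta=n\theta^8$. The distance is nonincreasing in $k$, and $\beta$ changes by a bounded factor when $k$ increases by one. So it suffices to prove
\[
1-C\beta^{-1/3}-o(1)\le d\le C\beta^{1/4}+o(1)
\]
when $\beta$ stays bounded away from $0$ and $\infty$.

For the upper bound we may assume $\beta\le1$. Lemma~\ref{lem:close} with $\kappa=2$ gives $Z\le e^{\sqrt\beta Y}\le1+\sqrt\beta e^Y$, where $Y=C(1+N/\sqrt n)$. It also gives $\Ex[e^Y|\cG]\le C$ on $\Omega_0$. Now use \eqref{eq:reduce} and \eqref{eq:cond}.

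For the lower bound we may assume $\beta\ge1$. Put $\lambda=\beta^{1/6}$ and
\[
\mathcal E=\Big\{(q,\tilde q):1\le q<\tilde q\le\frac n{2b},\ \Big|\tilde q-q-\frac n{Mb}\Big|\le\lambda\sqrt n\Big\},\qquad
T(v)=\sum_{(q,\tilde q)\in\mathcal E}\cos(2\pi v_q)\cos(2\pi v_{\tilde q}).
\]
We have $|\mathcal E|\le C\lambda n^{3/2}$. Under Lebesgue measure, $T$ has mean zero and variance at most $|\mathcal E|$. Since $T$ is invariant under sign changes, we may compute with $L$ instead of $L^\sharp$.

Under $L$, for $y_1\le\dots\le y_r$ and integers $j_1,\dots,j_r$,
\[
\Ex\exp\Big(2\pi i\sum_sj_sz_{y_s}\Big)=\one\Big\{\sum_sj_s=0\Big\}\prod_{s<r}\varphi(j_{s+1}+\dots+j_r)^{y_{s+1}-y_s},
\]
and $|\varphi(j)|\le\theta$ for $j\ne0$. For $y<\tilde y$, the variable $X_{y,\tilde y}=\cos(2\pi z_y)\cos(2\pi z_{\tilde y})$ therefore has mean $\frac12\operatorname{Re}\varphi(1)^{\tilde y-y}$. This is at least $\theta^2/100$ when $\tilde y=y+1$. Moreover,
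\[
|\mathrm{Cov}(X_{y,\tilde y},X_{u,\tilde u})|\le2\theta^{(|y-u|+|\tilde y-\tilde u|)/2}.
\]
Indeed, if the intervals $[y,\tilde y]$ and $[u,\tilde u]$ overlap, then the mean of the product and the product of the means are both at most $\theta^{|y-u|+|\tilde y-\tilde u|}$ in absolute value. If $\tilde y\le u$, the terms with zero middle frequency give exactly the product of the means, and the others total at most $\theta^{\tilde u-y}$. Hence $T$ has variance at most $C|\mathcal E|$ under $L^\psi$, for every $\psi$.

Let $S(x)$ count the letters $1$ among the first $x$ letters of $\pi$. With probability at least $1-C\lambda^{-2}-o(1)$, the following both hold:
\begin{itemize}
\item $|S(x)-x/b|\le\lambda\sqrt n/3$ for all $x$;
\item at least $n/(4Mb^2)$ values $x\le n/2M$ have the letter $1$ at both $x$ and $x+\ell_1$.
\end{itemize}
On this event, all cards occurring in $\mathcal E$ belong to the first packet. Each $x$ as in the second item gives a pair $(S(x),S(x+\ell_1))\in\mathcal E$ that is adjacent in $\psi$.

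No pair in $\mathcal E$ is at distance two in $\psi$. As $M\ge4$, the positions of such a pair in $\pi$ would differ by at least $2n/M-O(1)$, which would force $\tilde q-q\ge2n/(Mb)-O(\lambda\sqrt n)$. Pairs at distance at least three contribute $O(n\theta^3)$ to the mean.

So the mean of $T$ under $L^\psi$ is at least $n\theta^2/C$. By Chebyshev's inequality and \eqref{eq:reduce},
\[
d\ge1-\frac C{\lambda^2}-\frac{C\lambda n^{3/2}}{n^2\theta^4}-o(1)\ge1-C\beta^{-1/3}-o(1).\qedhere
\]
\end{proof}

\subsection{One perfect shuffle}\label{sec:faro}
\begin{proof}[Proof of Theorem~\ref{thm:faro}]
Now $b=M=2$, $\kappa=1$ and $n\theta^4\to c^{-4}$. We write $O_{\Pr}$ and $o_{\Pr}$ for orders in probability; thus $N=O_{\Pr}(\sqrt n)$. Let $g=h*h$. By \eqref{eq:h}, $|g|\le\theta^2$ and
\[
\|g\|_2^2=\sum_{j\ne0}|\varphi(j)|^4\sim\frac{\theta^4}{720},\qquad\text{so that}\qquad
\frac n4\|g\|_2^2\to\mu^2:=\frac1{2880\,c^4}.
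\]
We will approximate $\Ex L^\psi$ by
\[
Q(v)=\prod_{q=1}^{n-1}\Big(1+\tfrac12g(v_{q+1}-v_q)\Big).
\]
Under Lebesgue measure the factors are independent. Hence $\|Q\|_2^2\to e^{\mu^2}$, and $\log Q$ converges in law to $\mathcal N(-\mu^2/2,\mu^2)$. It follows that $\frac12\|Q-1\|_1\to1-2\Phi(-\mu/2)$, which is the claimed limit. By \eqref{eq:reduce}, it suffices to prove that $\Ex\,\one_{\Omega_0}\|\Ex[L^\psi|\cG]-Q\|_2^2\to0$. Expanding the square, this follows from
\begin{equation}\label{eq:two}
\Ex\,\one_{\Omega_0}\langle L^\psi,Q\rangle\to e^{\mu^2},\qquad\Ex\,\one_{\Omega_0}Z\to e^{\mu^2}.
\end{equation}

\emph{The first limit.} Expand as in \eqref{eq:polymer}, with blue edges $\{q,q+1\}$ that carry the factor $g/2$. A polymer with $j$ red and $j'$ blue edges has weight at most $\theta^{j+2j'}$. Those with $j+2j'\ge5$ contribute $O(n\theta^5)=o(1)$ in total. The others are double edges, and triangles with two red edges.

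There are at most three double edges, since at most three pairs $\{q,q+1\}$ are split between the segments. With $O(1)$ exceptions, triangles correspond to equal consecutive letters of $\pi$. There are $n/2+o_{\Pr}(n)$ of these, and each has weight $\|g\|_2^2/2$. By Lemma~\ref{lem:log}, $\log\langle L^\psi,Q\rangle$ is bounded and tends to $\mu^2$ in probability.

\emph{The second limit.} By Lemma~\ref{lem:close}, $\one_{\Omega_0}Z$ is uniformly integrable. By Lemmas~\ref{lem:log} and~\ref{lem:close}, $\log Z=\sum_\gamma\omega(\gamma)+o_{\Pr}(1)$. So we must show that this sum tends to $\mu^2$ in probability.

Polymers with at least five edges contribute $O(n\theta^5)$. Every edge joins the two segments, so the graph is bipartite. The remaining polymers are thus double edges, two double edges sharing a vertex, and $4$-cycles. Polymers with four edges that contain a close pair contribute $O(\theta^4N)=o_{\Pr}(1)$. This disposes of two double edges sharing a vertex, and of $4$-cycles with three edges of one color. Three types remain.

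\emph{Type 1: cycles colored red, red, blue, blue.} Up to $O(N)$ exceptions, these correspond to pairs of cards that occupy adjacent rows of one segment in both decks. If the two cards come from different packets, then the row of each changes by at most one between the decks. By Lemma~\ref{lem:spread}(ii), there are $O_{\Pr}(\sqrt n)$ such pairs.

If they come from the same packet, the weight is $\|g\|_2^2$. Fix a segment and a packet, and consider the set of cards immediately followed in that segment by their successor in the packet. Given $\cG$, this set is exchangeable, has density $\frac12+o_{\Pr}(1)$, and is independent of the corresponding set for $\psi'$. So there are $n/4+o_{\Pr}(n)$ pairs in all, and type 1 contributes $\mu^2+o_{\Pr}(1)$.

\emph{Type 2: alternating cycles.} Condition on $\psi'$ and $\pi_2$. Such a cycle has two cards in the first segment, in rows $x<\tilde x$. Following a red edge and then a blue edge from row $x$, we see that $\pi_1(\tilde x)$ is one of at most four cards determined by $x$. Following a blue edge and then a red edge, we see that $\tilde x$ is one of at most four rows determined by $\pi_1(x)$.

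Suppose first that the letters of $\pi_1$ are independent. By \eqref{eq:local}, the expected number of cycles with $\tilde x-x>n^{1/4}$ is $O(n^{7/8})$. Any other cycle requires one of four given cards to lie in a row of $(x,x+n^{1/4}]$. Their expected number is at most $\sum_xCn^{1/4}x^{-1/2}=O(n^{3/4})$.

By Lemma~\ref{lem:spread}(i), these bounds hold up to a factor $C_\varepsilon$ for cycles that avoid the last $\varepsilon\ell_1$ rows. At most $C\varepsilon n+C$ cycles meet those rows. So there are $o_{\Pr}(n)$ alternating cycles, and they contribute $o_{\Pr}(1)$.

\emph{Type 3: double edges.} The weight is $\|h\|_2^2$ if the two decks order the pair in the same way. Otherwise it is $\int h(x)h(-x)\,dx=-\|h\|_2^2+O(\theta^4)$, by \eqref{eq:h}. Since $\|h\|_2^2=O(n^{-1/2})$, it suffices to show that the signed number $\Sigma$ of double edges is $o_{\Pr}(\sqrt n)$.

Again condition on $\psi'$ and $\pi_2$. Let $t_+(x)$ and $t_-(x)$ be the cards just before and just after $\pi_2(x)$ in $\psi'$. In $\psi$, the card $\pi_2(x)$ lies between $\pi_1(x)$ and $\pi_1(x+1)$. Hence
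\[
\Sigma=\sum_x\Delta^+_x-\sum_x\Delta^-_x+O(1),\qquad
\Delta^\pm_x=\one\{\pi_1(x)=t_\pm(x)\}-\one\{\pi_1(x+1)=t_\pm(x)\}.
\]
Split each sum into two halves. By Lemma~\ref{lem:spread}(i) and reversal of the word, it is enough to treat the first half with independent letters. Then $\Ex|\Delta^\pm_x|\le Cx^{-1/2}$ by \eqref{eq:local}.

Given the first $x_0<x$ letters, the mean of $\Delta^\pm_x$ is either zero or a difference of two consecutive negative binomial probabilities. Such a difference is a bounded multiple of a difference of neighboring point probabilities of a binomial variable with $x-x_0-1$ trials. It is therefore $O(1/(x-x_0))$. As $\Delta^\pm_x$ depends only on the first $x+1$ letters,
\[
\Ex\Big(\sum_{x\le\ell_1/2}\Delta^\pm_x\Big)^2\le C\sum_{x\le n}\frac1{\sqrt x}\Big(1+\sum_{j\le n}\frac1j\Big)=O(\sqrt n\log n).
\]
So $\Sigma=o_{\Pr}(\sqrt n)$. This proves \eqref{eq:two} and the limit in the theorem. The cutoff follows because $d$ is nonincreasing in $k$.
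\end{proof}

\end{document}
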